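\documentclass[12pt,english,a4paper]{smfart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Card}{\operatorname{Card}}
\newcommand{\bigO}{\operatorname{O}}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}
\newcommand{\dpar}[1]{(\!( #1 )\!)}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}
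\renewcommand{\epsilon}{\varepsilon}

\title[Recovering a variety from its completed perfection]{Recovering a projective variety \\ from its completed perfection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a smooth projective variety over an algebraically closed nonarchimedean field of characteristic $p$. We show that the perfectoid space attached to $Y$ determines the perfection of $Y$ if the tangent bundle of $Y$ is not pseudoeffective, or if $Y$ is a complete intersection without vector fields. No group action is needed. We also show that morphisms from the completed perfection of a projective variety are algebraic when the target has ample cotangent bundle, and we prove an analogue of the Bloch-Ochiai theorem. These results replace, in characteristic $p$, the full faithfulness of the diamond functor.
\end{abstract}

\maketitle

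\setlength{\baselineskip}{18pt}
\section*{Introduction}

Let $C$ be an algebraically closed field of characteristic $p$, complete for a nontrivial nonarchimedean absolute value. By a variety we mean an integral projective scheme over $C$. If $X$ is a variety, let $X_m$ be the variety $(X,\OO_X^{1/p^m})$ and let $X^\perf = \varprojlim_m X_m$ be the perfection of $X$. If $U$ is an affinoid domain of the Berkovich space $X^\an$, let $\Ot(U)$ be the completion of $\cup_{m \geq 0} \OO(U)^{1/p^m}$ for the spectral norm. These rings glue to a perfectoid space $\Xt$, the completed perfection of $X$, which represents the diamond of $X$. All morphisms are over $C$. A morphism of adic spaces $\Xt \to Y$ is the same as a morphism $\Xt \to \Yt$, and we say that it is algebraic if it comes from a morphism of varieties $X_m \to Y$ for some $m$.

Completing a perfection creates many new functions, and one would like to recognize the old ones. Berger (\cite{B22}) raises this problem for the field of norms $k \dpar{t}$ of a Lubin-Tate extension, and solves it by means of the Galois action (see also \cite{BR22} and \cite{BR25}). Kedlaya (\cite{K18}) proves that every continuous $k$-automorphism of $k \dcroc{t^{1/p^\infty}}$ preserves the perfection of $k \dcroc{t}$, and observes that this fails with two variables. So in dimension at least $2$ there is no local solution without extra structure, and we are led to a global problem.

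\begin{enonce*}{Question}
For which varieties $Y$ does the perfectoid space $\Yt$ determine $Y^\perf$?
\end{enonce*}

Over a $p$-adic field, a seminormal rigid space is determined by its diamond (proposition 10.2.3 of \cite{SW20}). In characteristic $p$, it follows from the work of Heuer (\cite{H21}) that two abelian varieties can have the same diamond without being isogenous. Our main result says that such accidents require some positivity of the tangent bundle $T_Y$. Recall that $T_Y$ is pseudoeffective if the line bundle $\OO(1)$, on the space $\PP(T_Y)$ of rank one quotients of $T_Y$, is pseudoeffective.

\begin{enonce*}{Theorem A}
Let $Y$ be a smooth variety such that either
\begin{enumerate}
\item $T_Y$ is not pseudoeffective, or
\item $Y$ is a complete intersection in a projective space and $H^0(Y,T_Y)=0$.
\end{enumerate}
If $X$ is a normal variety, then every isomorphism $\Xt \to \Yt$ comes from an isomorphism $X^\perf \to Y^\perf$.
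\end{enonce*}

There is no hypothesis on $p$ or on the reduction of $Y$. Case (2) includes all smooth hypersurfaces of dimension $\geq 2$ and degree $\geq 3$. Case (1) includes curves of genus $\geq 2$, and every smooth variety of dimension $\geq 2$ belongs to it after finitely many blow-ups of points (proposition \ref{blowup}). We also treat morphisms that are not isomorphisms.

\begin{enonce*}{Theorem B}
Let $X$ be a normal variety, $Y$ a smooth variety, $H$ an ample line bundle on $Y$, and take $\omega_1,\hdots,\omega_l \in H^0(Y,\Sym^m \Omega_Y \otimes H^{-1})$ with $m \geq 1$. If $f : \Xt \to Y$ is not algebraic, then for every $y \in f(X(C))$ the $\omega_i$ have a common zero in $T_y Y \setminus \{0\}$. In particular, if $\Omega_Y$ is ample, then every morphism $\Xt \to Y$ is algebraic.
\end{enonce*}

\begin{enonce*}{Theorem C}
Let $X$ be a normal variety, $A$ an abelian variety and $f : \Xt \to A$ a morphism. If $A'$ is the largest abelian subvariety of $A$ that stabilizes the Zariski closure of $f(X(C))$, then $\Xt \to A/A'$ is algebraic. In particular, if $Y \subset A$ is a subvariety that contains no translate of a nonzero abelian subvariety, then every morphism $\Xt \to Y$ is algebraic.
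\end{enonce*}

The functor $Y^\perf \mapsto \Yt$ is therefore fully faithful on the normal varieties in these two classes. Theorems B and C suggest that nonalgebraic morphisms behave like entire curves in complex geometry. They are modeled on the vanishing theorem of Green-Griffiths (\cite{GG80}) and on the Bloch-Ochiai theorem (\cite{O77}).

The proofs borrow from \cite{BR22} the idea that functions of finite level are characterized by a H\"older condition. Since there is no group here, we use small translations on $X$, parametrized by a disc bundle in a negative line bundle. Along these translations, $f$ has a Taylor expansion with exponents $\lambda \in \ZZ[1/p]$. Up to a quadratic error, the coefficient of index $\lambda$ is a global section of $f^* T_Y$, twisted by a line bundle whose degree is proportional to $\lambda$. If such approximate sections do not exist for small $\lambda$, then $f$ is H\"older continuous, and hence algebraic. We rule them out with a maximum principle, which says that approximate sections of a line bundle of very small degree behave like constants. For complete intersections we also use Koszul resolutions, as is done in characteristic $0$ in \cite{BrR90} (see \cite{HLS22} for the consequences for tangent bundles of complex hypersurfaces). The last section contains examples of nonalgebraic morphisms.

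\section{Asymptotic sections}

In this section and the next one, $X$ is a variety of dimension $n \geq 1$. The letter $K$ denotes a constant that may change from line to line, $q$ is a power of $p$, and $\varpi \in C$ satisfies $0 < |\varpi| < 1$. Affinoid domains are strict, and a covering is a finite family of affinoid domains whose union is $X^\an$. The spectral norm of $\OO(U)$, and hence that of $\Ot(U)$, is attained on the Shilov boundary of $U$. This is a finite set of points, which lie above the generic point of $X$ (see \S 2.4 of \cite{Bk90}). Every quasicompact open subset of $\Xt$ comes from a finite union of affinoid domains of $X^\an$.

If $L$ is a line bundle on $\Xt$ and $a \in \ZZ[1/p]$, we define $L^a$ by raising transition functions to the power $a$. A metric on $L$ gives a metric on $L^a$, and if $a \geq 0$, a section $s$ of $L$ gives a section $s^a$ of $L^a$. All such exponents are in $\ZZ[1/p]$. We use the same letter for a bundle on $X$ and for its pullback to $\Xt$.

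Let $\calE$ be a vector bundle on $\Xt$. On an affinoid perfectoid open subset, $\calE$ is acyclic and its sections form a finite projective module (\S 2.7 and \S 3.1 of \cite{KL15}). We put norms on the fibers of $\calE$ at the points of $X^\an$, which are uniformly equivalent to the maximum of the coordinates on each affinoid where $\calE$ has a basis. If $\calU$ is a covering, the alternating \v{C}ech complex $(\check{C}^\bullet(\calU,\calE),d)$ is a complex of Banach spaces for the sup norms.

If $E$ is a Banach space, let $E_*$ be the space of bounded sequences of $E$, modulo those that tend to $0$. We put
\[ H^i_*(\Xt,\calE) = H^i(\check{C}^\bullet(\calU,\calE)_*). \]

\begin{lemm}
\label{indep}
The space $H^i_*(\Xt,\calE)$ does not depend on $\calU$, and it is invariant under isomorphisms $\Xt \simeq \Yt$. A short exact sequence of vector bundles gives a long exact sequence of the $H^i_*$.
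\end{lemm}

\begin{proof}
By the open mapping theorem, $E \mapsto E_*$ preserves exact complexes of Banach spaces. This gives the last claim. A refinement map between two \v{C}ech complexes is a quasi-isomorphism by acyclicity. Its cone is exact, and remains so after applying $E \mapsto E_*$. This gives the first two claims, since the pullback of a covering of $Y$ by $\Xt \simeq \Yt$ is refined by a covering of $X$.
\end{proof}

We call an element $s \in H^0_*(\Xt,\calE)$ an asymptotic section. It is represented by a bounded sequence $\{s_j\}_j$ of $0$-cochains such that $d s_j \to 0$. If $x \in X^\an$, let $|s|(x) = \limsup_j |s_j(x)|$, which can be computed on any member of $\calU$ that contains $x$, and let $\|s\| = \sup_x |s|(x)$. If $\calU$ trivializes $\calE$, then $s=0$ as soon as $|s|$ vanishes at the finitely many Shilov points of the members of $\calU$. We can pull back asymptotic sections, and apply homogeneous polynomial maps to them. The next lemma allows us to compare line bundles on $\Xt$ with algebraic ones.

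\begin{lemm}
\label{serre}
Let $B$ be an ample line bundle on $X$ and let $h : \Xt \to \PP^N$ be a morphism. There exist $k,t \geq 1$ such that $h^*\OO(a)$ is a subbundle of $(B^{ka})^{\oplus t}$ for all $a > 0$.
\end{lemm}

\begin{proof}
It is enough to find $k$ such that $h^*\OO(-1) \otimes B^k$ is generated by finitely many global sections, as we can then use their $a$-th powers. Let $y_0,\hdots,y_N$ be the coordinates of $h$, and let $W_i \subset X^\an$ be the locus where $|y_i|$ is maximal. The transition function $y_i/y_j$ has absolute value $1$ on $W_i \cap W_j$.

Start with the closure of $X$ in a projective space over $\OO_C$, for an embedding given by a power of $B$. After an admissible blow-up, each $W_i$ comes from an open subset of the special fiber (\S 4 of \cite{BL93}). We then normalize in the generic fiber, which is a finite morphism by the theorem of Grauert-Remmert (\S 6.4 of \cite{BGR}). We get a flat projective formal model $\frX$ with $\OO_\frX = \OO^\circ$, and an ample line bundle $\mathcal{B}$ on $\frX$ that extends a power of $B$. The $y_i/y_j$ define an invertible sheaf $\mathcal{L}$ of $\Ot^\circ$-modules on $\frX$ that extends $h^*\OO(-1)$. Let $\calM = \mathcal{L} \otimes \mathcal{B}^k$.

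The sheaf $\Ot^\circ/\varpi$ is the direct limit of the $\OO_\frX/\varpi^q$ along Frobenius. Therefore $\calM/\varpi$ is the direct limit, for $q \geq q_0$, of line bundles $M_q$ on $\frX/\varpi^q$. On the special fiber, $M_q$ is the $q/q_0$-th power of $M_{q_0}$. As $q_0$ does not depend on $k$, we can choose $k$ such that $M_{q_0}$ is ample. If $q \gg 0$, then $M_q$ is globally generated and has no higher cohomology on the special fiber, and hence also on $\frX/\varpi^q$ by cohomology and base change. So $\calM/\varpi$ is globally generated and $H^1(\calM/\varpi)=0$. Since $\calM$ is $\varpi$-adically complete and torsion free, sections of $\calM/\varpi$ lift to $\calM$, and finitely many of these lifts generate $\calM$.
\end{proof}

\section{The maximum principle}

We start with curves.

\begin{lemm}
\label{curve}
Let $Z$ be a smooth projective connected curve, $L$ a line bundle on $Z$ and $\zeta \in Z^\an$ a point of type $2$. There is a continuous metric on $L$ such that $\|s\| = |s|(\zeta)$ for all $a>0$ and $s \in H^0_*(\Zt,L^a)$. If $\deg L<0$, then $H^0_*(\Zt,L^a)=0$ for all $a>0$.
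\end{lemm}

\begin{proof}
Take a metric whose curvature is $\deg L$ times the Dirac mass at $\zeta$; it is obtained by solving the Laplace equation on a skeleton that contains $\zeta$. By the slope formula (see \cite{T05}, or theorem 5.15 of \cite{BPR13}), if $e$ is a nowhere vanishing analytic section of $L$ on an open set, then $\log |e|$ is piecewise affine, it is harmonic outside of $\zeta$, and the sum of its outgoing slopes at $\zeta$ is $-\deg L$.

Choose a covering $\{U_i\}$ such that $L$ has a basis $e_i$ on $U_i$ and the interiors of the $U_i$ cover $Z^\an$. Let $s=\{s_i\}$ be a cochain of $L^a$ and take $\theta>0$ with $\|ds\| \leq \theta$. The functions $\max(|s_i|,\theta)$ glue to a continuous function $u$ on $Z^\an$. Write $s_i = g e_i^a$ and choose $h \in \OO(U_i)$ and $q$ such that $\|(g-h^{1/q}) e_i^a\| < \theta$. Where $u>\theta$, we have $u = |h|^{1/q} |e_i|^a$. On the open set $\{u>\theta\}$, the function $\log u$ is therefore harmonic outside of $\zeta$, and the sum of its slopes at $\zeta$ is $-a \deg L$.

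Suppose that $\max u > \theta$. A harmonic function is constant near a local maximum, so the closed set where $u$ is maximal is a neighborhood of each of its points other than $\zeta$. As $Z^\an$ is connected, this set contains $\zeta$. The slopes at $\zeta$ are then $\leq 0$, so that $\deg L \geq 0$. The lemma follows by applying this to a sequence of cochains with $\theta \to 0$.
\end{proof}

The main point of the next result is that its constant tends to $1$ as $a \to 0$.

\begin{prop}
\label{harnack}
Let $B$ be a metrized line bundle on $X$, and let $\Omega$ be a nonempty open subset of $X^\an$. There exists $K$ such that
\[ \|s\| \leq K^a \sup_{x \in \Omega} |s|(x) \quad \text{for all $a>0$ and $s \in H^0_*(\Xt,B^a)$.} \]
If $B$ is ample, then $H^0_*(\Xt,B^{-a})=0$ for all $a>0$.
\end{prop}

\begin{proof}
Fix a covering that trivializes $B$. We have $\|s\| \leq K^a \max_\xi |s|(\xi)$, where $\xi$ runs through the Shilov points of the covering. Fix such a $\xi$, as well as $x \in X(C) \cap \Omega$. Let $C'$ be a complete algebraically closed extension of the residue field of $\xi$, so that $\xi$ lifts to $\xi' \in X(C')$. Let $Z$ be the normalization of an irreducible curve of $X_{C'}$ that contains $\xi'$ and $x$, and let $\gamma : Z^\an \to X^\an$ be the resulting map. The open set $\gamma^{-1}(\Omega)$ is nonempty, so it contains a point $\zeta$ of type $2$. The pullback metric on $\gamma^* B$ is equivalent to that of lemma \ref{curve}, applied over $C'$. Hence $|s|(\xi) \leq K^a |s|(\gamma(\zeta))$, with $K$ independent of $a$ and $s$. The second claim follows from the second claim of lemma \ref{curve}, applied to the same curves.
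\end{proof}

\begin{prop}
\label{const}
Let $B$ be a line bundle on $X$, and let $\Phi : \Ot^{\oplus m} \to \calE$ be a map of vector bundles on $\Xt$ that kills no nonzero vector of $C^m$. If $a>0$ is small enough, then $\Phi$ is injective on $H^0_*(\Xt,(B^a)^{\oplus m})$.
\end{prop}

\begin{proof}
A nonzero section of $\calE$ is nonzero at some point of $X(C)$. We can therefore find points $x_1,\hdots,x_m \in X(C)$, and for each $i$ a row $\phi_i$ of a matrix of $\Phi$ near $x_i$, such that the linear forms $\phi_i(x_i)$ on $C^m$ are independent. After a change of basis, $\phi_i(x_i)$ is the $i$-th coordinate. Let $\Omega_i$ be a neighborhood of $x_i$ on which the entries of $\phi_i - \phi_i(x_i)$ have absolute value $<1/2$.

Take $s=(s_1,\hdots,s_m)$ with $\Phi(s)=0$, and let $M = \max_i \|s_i\|$. We have $|s_i| \leq M/2$ on $\Omega_i$. By proposition \ref{harnack}, $M \leq K^a M/2$. If $K^a<2$, then $M=0$.
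\end{proof}

\section{H\"older continuity}

In this section, $X \subset \PP^N$ is a normal variety of dimension $n \geq 1$, with homogeneous coordinates $x_0,\hdots,x_N$ and coordinate ring $S$. Let $X(k) \subset X^\an$ be the affinoid where $|x_k|$ is maximal. We metrize $B=\OO_X(1)$ so that $|x_k|=1$ on $X(k)$.

Choose linear forms $t_0,\hdots,t_n$ such that $S$ is finite and generically \'etale over $R=C[t_0,\hdots,t_n]$. Let $Q_k \in R[T]$ be the minimal polynomial of $x_k$. Choose a nonconstant homogeneous $\delta \in R$ such that $S[1/\delta]$ is \'etale over $R[1/\delta]$ and $\delta \in Q_k'(x_k) S$ for all $k$. Fix $1 \leq j \leq n$. The substitution $t_j \mapsto t_j + \delta^2 \eta$, the other $t_i$ being fixed, extends uniquely to a ring homomorphism $e_j : S \to S[1/\delta]\dcroc{\eta}$ that is the identity modulo $\eta$. It is graded if we put $\deg \eta = -b$ with $b = 2 \deg \delta -1$. The next lemma is a case of Tougeron's implicit function theorem.

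\begin{lemm}
\label{spray}
We have $e_j(x_k) \in x_k + \eta S\dcroc{\eta}$. On each $X(l)$, after setting $x_l=1$, this series converges on $|\eta| \leq r$ if $r$ is small, and its difference with $x_k$ is $\bigO(r)$ there.
\end{lemm}

\begin{proof}
Write $e_j(x_k) = x_k + \delta z$. Applying $e_j$ to $Q_k(x_k)=0$ gives an equation $\delta Q_k'(x_k) z + \delta^2 G(\eta,z) = 0$, where $G$ belongs to the ideal $(\eta,z^2)$ of $S[\eta,z]$. Hence $z$ is the fixed point of $z \mapsto -\delta/Q_k'(x_k) \cdot G(\eta,z)$. This map has coefficients in $S$. It is a contraction on $\eta S \dcroc{\eta}$, and also on a ball of radius $Kr$ for the sup norm on $X(l) \times \{|\eta| \leq r\}$ if $r$ is small.
\end{proof}

Let $U$ be a rational domain of $X(k)$, let $\eta_k = x_k^b \eta$, and let $D(r)$ be the disc $|\eta_k| \leq r$, with $r \in |C^\times|$ small. By lemma \ref{spray}, $e_j$ defines a morphism $U \times D(r) \to X^\an$ that is within $\bigO(r)$ of the first projection, so that it takes its values in $U$ if $r$ is small enough. Since $|x_k/x_l|=1$ on $X(k) \cap X(l)$, the discs and the morphisms attached to two such domains agree above their intersection. Every $g \in \Ot(U)$ now has an expansion
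\[ e_j(g) = g + \sum_{\lambda>0} g_\lambda \eta_k^\lambda \in \Ot(U \times D(r)), \]
where $\lambda \in \ZZ[1/p]$, $g_\lambda \in \Ot(U)$, and only finitely many of the $\|g_\lambda\| r^\lambda$ exceed any given positive number. If $\|\cdot\|_r$ denotes the spectral norm on $U \times D(r)$, then $\|e_j(g)-g\|_r = \sup_\lambda \|g_\lambda\| r^\lambda$. In particular, $\|e_j(g)-g\|_r \to 0$ as $r \to 0$.

\begin{lemm}
\label{holder}
If $g \in \Ot(U)$ and $\|e_j(g)-g\|_r = \bigO(r^{1/q})$ for all $1 \leq j \leq n$, then $g^q \in \OO(U)$.
\end{lemm}

\begin{proof}
Replacing $g$ with $g^q$, we can assume that $q=1$. The hypothesis then says that no $e_j(g)$ has a term with $0<\lambda<1$.

Let $U'$ be a rational domain of $U$ on which $t_0 \delta$ does not vanish. Let $z_i = c t_i/t_0$, with $c \in C^\times$ such that $\|z_i\| \leq 1$ on $U'$. The $z_i$ are \'etale coordinates, so $\OO(U')^{1/p}$ is free over $\OO(U')$ on the $z^\alpha$ with $\alpha \in \{0,1/p,\hdots,(p-1)/p\}^n$. If $K \geq 1$ bounds the norms of the coordinate maps, then the analogous maps on $\OO(U')^{1/p^m}$ have norm at most $K^{1+1/p+\cdots} \leq K^2$. On $U'$ we therefore have a unique expansion $g = \sum_\alpha c_\alpha z^\alpha$, with $\alpha \in (\ZZ[1/p] \cap [0;1[)^n$, $c_\alpha \in \OO(U')$ and $c_\alpha \to 0$.

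The map $e_j$ fixes $z_i$ for $i \neq j$, and $e_j(z_j) = z_j+h$ where $h$ is a unit times $\eta_k$. The series $e_j(c_\alpha)$ only has integer exponents. The part of $e_j(g)$ with exponents $<1$ is thus
\[ \sum_\alpha c_\alpha (z_j+h)^{\alpha_j} \prod_{i \neq j} z_i^{\alpha_i}. \]
This series in $h$ converges on $|h| \leq 1$, and it is constant, equal to $g$. Setting $h=-z_j$ and using uniqueness, we get $c_\alpha=0$ if $\alpha_j \neq 0$. This holds for all $j$, so that $g \in \OO(U')$.

Hence $g$ is a bounded analytic function on the complement of $\{t_0\delta=0\}$ in $U$. Since $U$ is normal, it extends to an element of $\OO(U)$ by the Riemann extension theorem (\cite{Ba76}). This element agrees with $g$ on the Shilov boundary, so it is equal to $g$.
\end{proof}

Let $W$ be a smooth variety, let $P$ be a section of a vector bundle $\calN$ on $W$, and let $f : \Xt \to W$ be a morphism such that $f^*P=0$. The derivative of $P$ gives a map $P' : f^* T_W \to f^* \calN$. The case $\calN=0$ is allowed, and is the one used for theorems A and B.

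\begin{theo}
\label{crit}
If $P'$ is injective on $H^0_*(\Xt,f^*T_W \otimes B^a)$ for some $a>0$, then $f$ is algebraic.
\end{theo}

\begin{proof}
Choose a covering $\{U_i\}$ of $X^\an$, where $U_i$ is a rational domain of some $X(k_i)$, and affinoid domains $V_i$ of $W^\an$ such that $f(U_i) \subset V_i$. We can assume that $V_i$ trivializes $\calN$ and has \'etale coordinates $w_{i,l}$, with dual derivations $\partial_{i,l}$. Fix $1 \leq j \leq n$. If $g \in \OO(V_i)$, let $\Delta g = e_j(f^*g) - f^*g$. Let
\[ v_i = \sum_l \Delta w_{i,l} \cdot f^*\partial_{i,l} \quad \text{and} \quad M(r) = \max_i \|v_i\|_r. \]
Thus $v_i$ is a section of $f^*T_W$ on $U_i \times D(r)$, and $M(r) \to 0$ as $r \to 0$.

We first prove that for every $g \in \OO(V_i)$, we have
\begin{equation}
\label{taylor}
\Delta g = v_i(g) + \bigO(M(r)^2) \quad \text{as $r \to 0$.}
\end{equation}
The ideal $I$ of the diagonal of $V_i \times V_i$ is generated by finitely many elements $1 \otimes y - y \otimes 1$. Let $\rho(r)$ be the maximum of the corresponding $\|\Delta y\|_r$, so that $\rho(r) \to 0$. The element
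\[ 1 \otimes g - g \otimes 1 - \sum_l (\partial_{i,l} g \otimes 1)(1 \otimes w_{i,l} - w_{i,l} \otimes 1) \]
belongs to $I^2$. Pulling it back by $(f,f \circ e_j)$ gives $\Delta g = v_i(g) + \bigO(\rho(r)^2)$. Taking the $y$'s for $g$, we get $\rho(r) \leq K \max(M(r),\rho(r)^2)$. Hence $\rho(r) = \bigO(M(r))$, and (\ref{taylor}) follows.

The same proof gives (\ref{taylor}) above $U_i \cap U_{i'}$ for $g \in \OO(V_i \cap V_{i'})$. Taking for $g$ the $w_{i',l}$, and then the components of $P$, we find
\[ v_{i'} - v_i = \bigO(M(r)^2) \quad \text{and} \quad P'(v_i) = \bigO(M(r)^2). \]
Write $v_i = \sum_{\lambda>0} v_{i,\lambda} \eta_{k_i}^\lambda$, and let $s_\lambda$ be the $0$-cochain $\{ v_{i,\lambda} \otimes x_{k_i}^{b\lambda} \}_i$ of $f^*T_W \otimes B^{b\lambda}$. We have $M(r) = \sup_\lambda \|s_\lambda\| r^\lambda$, and the above estimates say that
\begin{equation}
\label{quad}
\max(\|d s_\lambda\|,\|P'(s_\lambda)\|) \cdot r^\lambda \leq K M(r)^2,
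\end{equation}
with $K$ independent of $\lambda$ and of $r \leq r_0$, for some $r_0$.

By hypothesis, there exists $K$ such that $\|s\| \leq K \max(\|ds\|,\|P'(s)\|)$ for all $0$-cochains $s$ of $f^*T_W \otimes B^a$. Indeed, a sequence of counterexamples would give, after scaling, a nonzero asymptotic section killed by $P'$. Choose $q$ such that $b/q < a$. If $\lambda \leq 1/q$, we apply this inequality to the cochains $s_\lambda \otimes x_k^{a-b\lambda}$ for $0 \leq k \leq N$. Since $\max_k |x_k|=1$ everywhere, (\ref{quad}) gives $\|s_\lambda\| r^\lambda \leq K M(r)^2$. If $\lambda>1/q$, then $\|s_\lambda\| r^\lambda \leq M(r_0) (r/r_0)^{1/q}$. Therefore
\[ M(r) \leq K \max(M(r)^2,r^{1/q}). \]
As $M(r) \to 0$, this implies that $M(r) = \bigO(r^{1/q})$.

This holds for all $j$. By (\ref{taylor}) and lemma \ref{holder}, $f^*\OO(V_i) \subset \OO(U_i)^{1/q}$ for all $i$. If $q=p^m$, then $f$ comes from a morphism $X_m^\an \to W^\an$, which is algebraic by GAGA.
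\end{proof}

\section{Symmetric differentials and abelian varieties}

We keep the notation $B=\OO_X(1)$, and first prove theorem B. Replacing the $\omega_i$ with powers, we can assume that $H$ is very ample, with coordinates $y_0,\hdots,y_t$. Suppose that the $\omega_i$ have no common zero in $T_yY \setminus \{0\}$ for some $y \in f(X(C))$. We show that $f$ is algebraic, and can assume that $f$ is not constant.

The line bundle $f^*H^{-1}$ is a subbundle of $\Ot^{\oplus t+1}$, and it is killed by the map $(c_k)_k \mapsto (c_k y_{k'} - c_{k'} y_k)_{k,k'}$. Since $f$ is not constant, this map kills no nonzero constant vector. By proposition \ref{const}, $H^0_*(\Xt,f^*H^{-1} \otimes B^{ma})=0$ if $a$ is small. For such an $a$, every $v \in H^0_*(\Xt,f^*T_Y \otimes B^a)$ satisfies $\omega_i(v)=0$ for all $i$.

The $\omega_i$ have no nontrivial common zero above some Zariski neighborhood of $y$. Let $\Omega \subset X^\an$ be the preimage of this neighborhood. If $x \in \Omega$, the Nullstellensatz gives $K$ such that $|w|^m \leq K \max_i |\omega_i(w)|$ for all $w$ in the fiber of $f^*T_Y$ at $x$. Hence $|v|=0$ on $\Omega$. Now $T_Y$ is a subbundle of a sum of copies of a power of $H$. By lemma \ref{serre}, $f^*T_Y$ is a subbundle of a sum of copies of a power of $B$. Proposition \ref{harnack} then implies that $v=0$, and $f$ is algebraic by theorem \ref{crit}. If $\Omega_Y$ is ample, then $\Sym^m \Omega_Y \otimes H^{-1}$ is globally generated for $m \gg 0$, which gives the last claim of theorem B.

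We now prove theorem C. Let $Y$ be the Zariski closure of $f(X(C))$, with its reduced structure. Let $G \subset A$ be its scheme-theoretic stabilizer, so that $A' = G^0_{\mathrm{red}}$. The subscheme $Y$ is the preimage of a closed subscheme $Y_1$ of $W=A/G$. This $Y_1$ is reduced by faithful flatness, its stabilizer is trivial as a scheme, and it is the Zariski closure of the image of $X(C)$ under $f_1 : \Xt \to W$.

Let $P$ be a finite family of sections of a line bundle on $W$ that generate the ideal of $Y_1$. We have $f_1^*P=0$, as this section vanishes on $X(C)$. The bundle $T_W$ is trivial. If an invariant vector field $c$ satisfies $P'(c)=0$ on $\Xt$, then $P'(c)$ vanishes on $f_1(X(C))$, and hence on $Y_1$. So $c$ preserves the ideal of $Y_1$, which means that it belongs to the Lie algebra of the stabilizer of $Y_1$, and $c=0$. By proposition \ref{const} and theorem \ref{crit}, $f_1$ comes from a morphism $X_m \to A/G$.

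Let $X' \to X_m$ be the pullback of the finite \'etale cover $A/G^0 \to A/G$. The morphism $f$ gives a section of this cover above $\Xt$. Its image is open and closed, so it comes from a connected component of $X'$ of degree $1$ over $X_m$. Hence $\Xt \to A/G^0$ is algebraic. The isogeny $A/A' \to A/G^0$ is radicial and induces an isomorphism on perfections, so that $\Xt \to A/A'$ is algebraic.

\section{Isomorphisms of completed perfections}

Let $Y$ be a smooth variety of dimension $n \geq 1$, and let $H$ be a very ample line bundle on $Y$.

\begin{prop}
\label{nonpsef}
If $T_Y$ is not pseudoeffective, then $H^0_*(\Yt,T_Y \otimes H^a)=0$ for all small enough $a>0$.
\end{prop}

\begin{proof}
A line bundle that is not pseudoeffective has negative degree on the members of a family of irreducible curves that covers a dense open subset (\cite{BDPP}, and \S 2 of \cite{FL17} in characteristic $p$). We apply this to $\OO(1)$ on $\PP(T_Y)$, and call $P^\circ$ the open subset. If $a$ is small, then $\OO(1) \otimes H^a$ also has negative degree on these curves.

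Take $s \in H^0_*(\Yt,T_Y \otimes H^a)$, and let $\xi \in Y^\an$ be a point above the generic point of $Y$. Lift it to $\xi' \in Y(C')$ as in the proof of proposition \ref{harnack}. The set $P^\circ$ meets the fiber of $\PP(T_Y)$ at $\xi'$ in a dense open subset. Let $\ell$ be a linear form on $T_{\xi'} Y$ that gives a point of this subset. There exist a smooth projective curve $Z$ over $C'$, a morphism $\gamma : Z \to Y_{C'}$, and a rank one quotient $L$ of $\gamma^* T_Y$, which is given by $\ell$ at some point above $\xi'$, such that $\deg (L \otimes \gamma^* H^a)<0$. By lemma \ref{curve}, the image of $s$ in $H^0_*(\Zt,L \otimes \gamma^*H^a)$ is zero. The forms $\ell$ span the dual of $T_{\xi'}Y$, so that $|s|(\xi)=0$. This applies to all Shilov points, and hence $s=0$.
\end{proof}

We next assume that $Y \subset \PP^N$ is a complete intersection of dimension $n \geq 2$, defined by forms $P_1,\hdots,P_c$ of degrees $d_1,\hdots,d_c \geq 2$, and that $H=\OO(1)$.

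\begin{lemm}
\label{acm}
We have $H^i_*(\Yt,\OO(a))=0$ for all $0<i<n$ and $a \in \ZZ[1/p]$.
\end{lemm}

\begin{proof}
Let $Z_j \subset \mathbf{A}^{N+1}$ be the cone defined by $P_1,\hdots,P_j$. Let $D_j$ be the \v{C}ech complex of the structure sheaf of $Z_j^\an$, for the $N+1$ affinoids $\{ |x_k| = \max_l |x_l| = 1 \}$. We claim that $H^i(D_j)=0$ for $0<i<N-j$ and that $H^{N-j}(D_j)$ is separated. For $j=0$, this is the usual computation with monomials. In general we use the exact sequence
\[ 0 \to D_{j-1} \xrightarrow{P_j} D_{j-1} \to D_j \to 0, \]
which gives the vanishing, as well as a continuous injection of $H^{N-j}(D_j)$ into $H^{N-j+1}(D_{j-1})$.

Take $0<i<n$. By the claim for $j=c$ and the open mapping theorem, there exists $K \geq 1$ such that every $z \in D_c^i$ can be written as
\[ z = du + z' \quad \text{with} \quad \|u\| \leq K \|z\| \quad \text{and} \quad \|z'\| \leq K \|dz\|, \]
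for the spectral norms. The homogeneous part of degree $m$ of $D_c$ is the \v{C}ech complex of $\OO(m)$ on $Y^\an$, for the covering $\{Y(k)\}$, and the projection onto this part has norm $\leq 1$. The same statement therefore holds for $\OO(m)$, with $K$ independent of $m \in \ZZ$. Taking $q$-th roots with $m=aq$, we get it with the constant $K^{1/q} \leq K$ for those cochains of $\OO(a)$ on $\Yt$ whose coefficients are in $\OO^{1/q}$. As $q$ varies these cochains are dense, and the lemma follows.
\end{proof}

\begin{prop}
\label{compint}
If $H^0(Y,T_Y)=0$, then $H^0_*(\Yt,T_Y(a))=0$ for all small enough $a>0$.
\end{prop}

\begin{proof}
Let $\sigma = \sum_j (d_j-1)$. Projective spaces and quadrics have vector fields, so $\sigma \geq 2$. We have $T_Y = \Omega_Y^{n-1}(n+1-\sigma)$. Let $\calN = \oplus_j \OO(-d_j)$ and $\calE = \OO(-1)^{\oplus N+1}$. The conormal and Euler sequences give a locally split complex $\calN \to \calE \to \OO$ on $Y$, whose only cohomology is $\Omega_Y$, in the middle. Its $(n-1)$-th exterior power, twisted by $\OO(n+1-\sigma)$, is the complex
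\[ \calK^t = \bigoplus_{\substack{i+j+h=n-1 \\ h-i=t}} \Gamma^i \calN \otimes \Lambda^j \calE \otimes \OO(n+1-\sigma), \]
with the two Koszul differentials, where $i,j,h \geq 0$ and $\Gamma^i$ denotes divided powers. This complex is locally split, and its only cohomology is $T_Y$, in degree $0$. The bundle $\calK^t$ is a sum of line bundles $\OO(m)$ with
\[ m \leq n+1-\sigma-2i-j = 2-\sigma+t \leq t. \]

Let $\mathcal{Z}$ and $\mathcal{I}$ be the bundles of cycles and of boundaries in $\calK^0$, so that $T_Y = \mathcal{Z}/\mathcal{I}$. We have a resolution $0 \to \calK^{1-n} \to \cdots \to \calK^{-1} \to \mathcal{I} \to 0$. By lemma \ref{acm}, $H^i_*(\Yt,\calK^{-i}(a))=0$ for $1 \leq i \leq n-1$. Hence $H^1_*(\Yt,\mathcal{I}(a))=0$, and it is enough to prove that $H^0_*(\Yt,\mathcal{Z}(a))=0$. In ordinary cohomology, the same resolution gives $H^0(Y,\mathcal{I}) = H^1(Y,\mathcal{I}) = 0$, so that $H^0(Y,\mathcal{Z}) = H^0(Y,T_Y) = 0$.

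Write $\calK^0$ as the sum of $\OO^{\oplus r}$ and of negative line bundles. If $a<1$, the twists of the latter by $\OO(a)$ have no asymptotic sections, by proposition \ref{harnack}. An asymptotic section of $\mathcal{Z}(a)$ is thus an asymptotic section of $\OO(a)^{\oplus r}$ that is killed by the differential $\Phi : \OO^{\oplus r} \to \calK^1$. Since $H^0(Y,\mathcal{Z})=0$, the map $\Phi$ kills no nonzero constant vector, and we conclude by proposition \ref{const}.
\end{proof}

The equality $H^0(Y,T_Y)=H^0(Y,\mathcal{Z})$ holds whenever $\sigma \geq 2$, and gives back the classical fact that hypersurfaces of dimension $\geq 2$ and degree $\geq 3$ have no vector fields. Indeed $r=0$ if $\sigma \geq 3$, while for a cubic, $\Phi$ is the contraction of $\Lambda^{n-1} C^{N+1}$ with $(x_0,\hdots,x_N)$.

We now prove theorem A. Let $f : \Xt \to \Yt$ be an isomorphism, with inverse $g$. A curve without vector fields has genus $\geq 2$ and belongs to case (1). By propositions \ref{nonpsef} and \ref{compint}, we therefore have $H^0_*(\Yt,T_Y \otimes H^a)=0$ for all small $a$. By lemma \ref{serre}, applied to $g$, the same is true of $H^0_*(\Yt,T_Y \otimes g^*B^a)$. By lemma \ref{indep}, this space is $H^0_*(\Xt,f^*T_Y \otimes B^a)$. By theorem \ref{crit}, $f$ comes from a morphism of varieties $X_m \to Y$. This morphism is proper and bijective on $C$-points. It is hence finite, surjective and radicial, and it induces an isomorphism $X^\perf \to Y^\perf$.

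\begin{prop}
\label{blowup}
If $Y$ is any smooth variety of dimension $n \geq 2$, there is a sequence of blow-ups of points $\pi : Y' \to Y$ such that $T_{Y'}$ is not pseudoeffective.
\end{prop}

\begin{proof}
Choose $k \geq 1$ such that $T_Y$ is a subbundle of a sum of copies of $H^k$. Let $\rho : Y \to \PP^n$ be a finite and generically \'etale map with $\rho^*\OO(1)=H$. Take a finite set $\Lambda \subset C$ with $\Card \Lambda > 4(k+1)$. After a translation, $\rho$ is \'etale above $\Lambda^n \subset \mathbf{A}^n$. At each $y \in \rho^{-1}(\Lambda^n)$, we blow up $y$, then a point of the exceptional divisor, and then a point of the intersection of the two exceptional divisors. The last divisor defines a valuation $v$, which is monomial with weights $(2,3,4,\hdots,4)$ in suitable coordinates $z_i$ at $y$. A vector field $\partial$ that is regular at the generic point of this divisor satisfies $v(\partial z_i) \geq v(z_i)-1 \geq 1$.

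Suppose that $T_{Y'}$ is pseudoeffective. Since $\pi^*H$ is big, $\Sym^m T_{Y'} \otimes \pi^* H^m$ has a nonzero section for some $m \geq 1$. It gives a section of $\Sym^m T_Y \otimes H^m$ whose coefficients have valuation $v \geq m$, and hence a nonzero section of $H^{(k+1)m}$ that vanishes to order $\geq m/4$ on $\rho^{-1}(\Lambda^n)$. The norm of this section is a nonzero polynomial of degree $\leq (k+1)m \deg \rho$, which vanishes to order $\geq (m \deg \rho) /4$ on $\Lambda^n$. However, a nonzero polynomial that vanishes to order $\mu$ on $\Lambda^n$ has degree $\geq \mu \Card \Lambda$, by the Schwartz-Zippel lemma with multiplicities (\cite{DKSS}). This contradicts the choice of $\Lambda$.
\end{proof}

\section{Nonalgebraic morphisms}

We now show that theorems A, B and C need some hypothesis on the target. The series
\[ g = \sum_{k \geq 1} \varpi^k x_0^{1/p^k} x_1^{1-1/p^k} \]
is a section of $\OO(1)$ on $\widetilde{\PP}{}^n$ that does not have finite level. The formula $(x_0 : \cdots : x_{n-1} : x_n+g)$ defines a nonalgebraic morphism $\widetilde{\PP}{}^n \to \PP^n$ for all $n \geq 1$. If $n \geq 2$, it is an automorphism of $\widetilde{\PP}{}^n$, whose inverse is obtained by replacing $g$ with $-g$. This is the projective form of the example in \cite{K18}. The case $n=1$ shows that every variety that contains a rational curve receives a nonalgebraic morphism.

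Even the isomorphism class of $Y^\perf$ can be lost. By corollary 1.5 of \cite{H21}, the isomorphism class of the perfectoid space $\varprojlim_{[p]} A$ is locally constant on the Siegel moduli space $\mathcal{A}_g(C)$. If $A$ has $p$-rank $0$, then $[p]$ is radicial and this space is $\widetilde{A}$. In $\mathcal{A}_3$, the locus of $p$-rank $0$ has pure dimension $3$ and the supersingular locus has dimension $2$ (see \cite{NO80} and \cite{LO98}). There are therefore two abelian threefolds, exactly one of which is supersingular, with isomorphic completed perfections. Their perfections are not isomorphic, and the quotient by $A'$ in theorem C cannot be omitted.

The conditions in theorem A are sufficient, and we do not claim that they are necessary. We also do not know whether rational curves and abelian varieties account for all nonalgebraic morphisms. The analogy with entire curves suggests that if $Y$ receives no nonconstant morphism from an abelian variety, then every morphism $\Xt \to Y$ is algebraic. Theorem C proves this for subvarieties of abelian varieties.

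\end{document}
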